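\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hess}{\mathrm{Hess}}

\begin{document}

\title[Vector invariants]{The vector invariants of a finite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For an irreducible finite Coxeter group $W$, the invariants of one vector are generated in degrees at most the Coxeter number $h$. In 1997 Hunziker asserted that this remains true for any number of vectors when $W$ is classical, and conjectured it when $W$ is exceptional. We disprove the conjecture by showing that $E_7$, for which $h=18$, has an indecomposable invariant of degree $22$ in four vectors, and we prove it for $H_3$ and $H_4$. We also show that the bound is correct for $D_n$ if and only if $n \leq 6$. For a fixed number $m \geq 2$ of vectors the largest degree of a generator in type $D_n$ is asymptotic to $mn$, and for unrestricted $m$ it is at least $(\frac12-o(1))\, n \log_2 n$. In particular no constant multiple of $h$ bounds the degrees of the generators for all Coxeter groups. \end{abstract}

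\maketitle

\section{Introduction}

\subsection{Vector invariants} Let $W$ be an irreducible finite Coxeter group, acting on its complexified reflection representation $V$ of dimension $n$. The ring $\CC[V]^W$ is a polynomial ring on homogeneous basic invariants $f_1,\dots,f_n$, and the largest of their degrees is the Coxeter number $h$. The group also acts diagonally on $m$-tuples of vectors, and the elements of $\CC[V^m]^W$ are called \emph{vector invariants}. We write $\beta(W,m)$ for the least $d$ such that $\CC[V^m]^W$ is generated by its elements of degree at most $d$. This number is weakly increasing in $m$, and by Weyl's polarization theorem it is constant for $m \geq n$. Writing $\beta(W)$ for the stable value, we have
$$h=\beta(W,1) \leq \beta(W,2) \leq \cdots \leq \beta(W,n)=\beta(W).$$

\subsection{Hunziker's conjecture} The evident vector invariants are the \emph{polarizations} of the basic invariants, that is, the coefficients of $f_i(t_1v_1+\cdots+t_mv_m)$ as a polynomial in the $t$'s. They generate $\CC[V^m]^W$ for the symmetric groups \cite{Wey}, and for the groups of type $B_n$ and the dihedral groups \cite{Wal}, \cite{Hun}, so that $\beta(W)=h$ in these cases. In general $\CC[V^m]^W$ is the normalization of the ring they generate \cite{LMP}, and Wallach \cite{Wal} observed that the two rings differ already for two vectors in type $D_n$.

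Hunziker \cite{Hun} proposed that the additional generators never have degree greater than $h$. In type $D_n$ the invariants of two vectors are generated in degrees at most $h=2n-2$, and he asserted that their polarizations generate the invariants of any number of vectors (Theorem 3.4 of \cite{Hun}; see also Section 3 of \cite{KaPa}, where this is restated and applied). For the exceptional groups he conjectured that $\beta(W,m)$ is likewise independent of $m$, or in other words that
\begin{equation} \label{bound} \beta(W)=h, \end{equation}
and he sketched a proof for $F_4$. As far as we know, none of the five remaining cases has been decided since. Our first result is that the conjecture is false.

\begin{theorem} \label{main}
Let $W$ be of type $E_7$, so that $h=18$. There is a homogeneous element of $\CC[V^4]^W$ of degree $22$ that is not a polynomial in invariants of smaller degree. Thus $\beta(W,m) \geq 22$ for all $m \geq 4$.
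\end{theorem}

The proof compares the representations of $\GL_4$ that occur in the invariant ring modulo the inner products. Their multiplicities are dimensions of spaces of invariants in representations of $\SO_7$. Such dimensions were computed by machine by Chenevier and Renard \cite{ChRe} in their work on automorphic forms of level one. We need only a few of them, and we obtain these by a calculation that may be checked by hand.

For the two icosahedral groups, on the other hand, the prediction is correct.

\begin{theorem} \label{main2}
If $W$ is of type $H_3$ or $H_4$ then $\beta(W,m)=h$ for all $m$.
\end{theorem}

\subsection{The groups of type $D$} It turns out that \eqref{bound} also fails for almost all groups of type $D$, and by an unbounded factor.

\begin{theorem} \label{main3}
Let $n \geq 4$.
\begin{enumerate}
\item[(a)] We have $\beta(D_n)=2n-2$ if and only if $n \leq 6$.
\item[(b)] For all $m \geq 4$ we have $\beta(D_7,m)=13$ and $\beta(D_8,m)=16$.
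\item[(c)] As $n \to \infty$ we have $\beta(D_n) \geq (\frac12-o(1))\, n \log_2 n$.
\end{enumerate}
\end{theorem}

Hence the assertion quoted above, that two vectors suffice in type $D_n$, is incorrect for $n \geq 7$. The description of the invariants of two vectors is not affected. Since we are contradicting a published statement, we give in \ref{Aronhold} a second, explicit verification for $D_8$.

\subsection{An asymptotically sharp bound} When the number of vectors is fixed we can say what should replace $2n-2$.

\begin{theorem} \label{main4}
Fix $m \geq 2$. Then $\beta(D_n,m) \leq mn$ for all $n \geq 4$, and
$$\lim_{n \to \infty} \frac{\beta(D_n,m)}{n}=m.$$
\end{theorem}

So for large $n$ three vectors are enough to violate the bound, and each further vector raises the degree needed by about $h/2$.

\subsection{The remaining cases} We do not decide whether \eqref{bound} holds for $E_6$ and $E_8$. Granting Hunziker's argument for $F_4$, these are now the only irreducible Coxeter groups for which the question is open. We also do not determine the exact value of $\beta(E_7)$, or the order of growth of $\beta(D_n)$.

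\section{Indecomposable invariants and Schur functors}

\subsection{Generating types} \label{types} For a partition $\lambda$ we write $|\lambda|$ for its size, $\lambda'$ for its transpose, and $S_\lambda$ for the corresponding Schur functor. We identify $V$ with its dual by the invariant form, and put
$$U=\CC^m \quad \text{and} \quad A=\CC[V^m]=\Sym(V \otimes U)=\bigoplus_\lambda S_\lambda(V) \otimes S_\lambda(U).$$
The actions of $W$ and $\GL(U)$ on $A$ commute. We say that $\lambda$ \emph{occurs} in a $\GL(U)$-module if $S_\lambda(U)$ is a non-zero summand of it.

For a graded ring $B$ let $B_+$ be the ideal spanned by the elements of positive degree, and let $Q(B)=B_+/B_+^2$. We call $\lambda$ a \emph{generating type} for $W$ if it occurs in $Q(A^W)$. This does not depend on $m$ as long as $m$ is at least the number $r$ of rows of $\lambda$, because the weight space of weight $\lambda$ involves only the first $r$ vectors. Thus $\beta(W,m)$ is the largest size of a generating type with at most $m$ rows.

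We will detect generating types by the following remark, in which $c^\lambda_{\mu \nu}$ is the Littlewood-Richardson coefficient. Recall that $c^\lambda_{\mu \nu}=0$ unless the diagrams of $\mu$ and $\nu$ are contained in that of $\lambda$.

\begin{lemma} \label{LR lemma}
Let $X$ and $Y$ be $\GL(U)$-submodules of $A$, or of a quotient of $A$ by a $\GL(U)$-stable ideal. If $\lambda$ occurs in the product $XY$, then $c^\lambda_{\mu \nu} \neq 0$ for some $\mu$ occurring in $X$ and some $\nu$ occurring in $Y$.
\end{lemma}
\begin{proof}
The module $XY$ is a quotient of $X \otimes Y$.
\end{proof}

\subsection{Removing the inner products} \label{traceless} Let $\overline{A}$ be the quotient of $A$ by the ideal generated by the inner products $(v_i,v_j)$. By averaging over $W$, the map $A^W \to \overline{A}^W$ is onto and its kernel is generated by the inner products. Therefore $Q(A^W)$ and $Q(\overline{A}^W)$ agree in all degrees greater than $2$.

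Call $\lambda$ \emph{admissible} if $\lambda_1'+\lambda_2' \leq n$. By Weyl's theory of traceless tensors (Chapter V of \cite{Wey}), the admissible partitions index the irreducible representations $[\lambda]$ of the orthogonal group $\mathrm{O}(V)$, and $\overline{A}$ is the sum of the modules $[\lambda] \otimes S_\lambda(U)$. Hence
$$\overline{A}^W=\bigoplus_{\lambda \ \mathrm{admissible}} S_\lambda(U)^{\oplus N_\lambda} \quad \text{where} \quad N_\lambda=\dim\, [\lambda]^W.$$
Tensoring $[\lambda]$ by the determinant changes the length of the first column from $\lambda_1'$ to $n-\lambda_1'$. If $\lambda_1'<n/2$ then the restriction of $[\lambda]$ to $\SO(V)$ is irreducible of highest weight $\lambda$. If $\lambda_1'=n/2$ it is the sum of two non-isomorphic irreducible representations, which are interchanged by every reflection. We write $W^+=W \cap \SO(V)$.

\subsection{Hooks} Solomon's theorem \cite{Sol} states that the algebra of $W$-invariant polynomial differential forms on $V$ is generated by $f_1,\dots,f_n$ and $df_1,\dots,df_n$. It has the following consequence.

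\begin{lemma} \label{hook lemma}
A generating type of the form $(a,1^k)$ has size at most $h$.
\end{lemma}
\begin{proof}
A highest weight vector of weight $(a,1^k)$ in $A^W$ is a polynomial in $v_1,\dots,v_{k+1}$ that is multilinear and alternating in the last $k$ vectors. In other words it is an invariant $k$-form. By Solomon's theorem it is a polynomial in the $f_i(v_1)$ and the $df_i(v_1)(v_j)$, and these are invariants of degree at most $h$.
\end{proof}

\section{Proof of Theorem \ref{main}: characters, moments, and the Littlewood-Richardson rule}

\subsection{Outline} In this section $W$ is of type $E_7$, with degrees $2,6,8,10,12,14,18$. We will prove that $(7,7,7,1)$ is a generating type. We first compute three multiplicities $N_\lambda$ from the character formula. We then control the multiplicities in low degree by counting invariant tensors, and finally apply Lemma \ref{LR lemma}.

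We have $W=W^+ \times \{\pm 1\}$ with $|W^+|=1451520$. Thus $N_\lambda=0$ if $|\lambda|$ is odd, and $N_\lambda=\dim\,[\lambda]^{W^+}$ if $|\lambda|$ is even.

\subsection{Three characters} As in \cite{ChRe}, we combine Weyl's character formula with Carter's list \cite{Car} of the conjugacy classes of $W$. The characteristic polynomial of an element of $W^+$ is $t-1$ times a product of cyclotomic polynomials $\Phi_i$. The first three columns of Table \ref{char table} list these products, the number of elements of $W^+$ giving each one, and their trace on $V$.

Let $\chi_c$ be the irreducible character of $\SO_7$ of highest weight $(7,7,c)$. At an element with eigenvalues $1,e^{\pm i \theta_1},e^{\pm i \theta_2},e^{\pm i \theta_3}$ its value is
\begin{equation} \label{Weyl formula}
\chi_c=\frac{\det(\sin(p_i \theta_j/2))}{\det(\sin(q_i \theta_j/2))} \quad \text{where} \quad p=(19,17,2c+1) \ \text{ and } \ q=(5,3,1).
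\end{equation}
Where the denominator vanishes one passes to the limit, which amounts to replacing columns by their derivatives. For example, for $\Phi_1^4 \Phi_2^2$ the angles are $0,0,\pi$ and
$$\chi_7=\begin{vmatrix} 19 & 19^3 & -1 \\ 17 & 17^3 & 1 \\ 15 & 15^3 & -1 \end{vmatrix} \Bigg/ \begin{vmatrix} 5 & 5^3 & 1 \\ 3 & 3^3 & -1 \\ 1 & 1 & 1 \end{vmatrix}=\frac{78336}{-384}=-204.$$
The last three columns of the table are the values of \eqref{Weyl formula} for $c=1,2,7$.

\begin{table}[ht]
\small
$$\begin{array}{l|r|r|r|r|r}
\text{polynomial} & \text{number} & \text{trace} & \chi_1 & \chi_2 & \chi_7 \\ \hline
\Phi_1^6 & 1 & 7 & 149226 & 223839 & 65892 \\
\Phi_1^4 \Phi_2^2 & 945 & 3 & -150 & -81 & -204 \\
\Phi_1^4 \Phi_3 & 672 & 4 & 159 & 144 & 255 \\
\Phi_1^2 \Phi_2^4 & 4095 & -1 & 90 & -81 & 36 \\
\Phi_1^2 \Phi_2^2 \Phi_3 & 30240 & 0 & 3 & 0 & 3 \\
\Phi_1^2 \Phi_3^2 & 13440 & 1 & 6 & 0 & 30 \\
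\Phi_1^2 \Phi_2^2 \Phi_4 & 52920 & 1 & -2 & 3 & 4 \\
\Phi_1^2 \Phi_5 & 48384 & 2 & -4 & -1 & -3 \\
\Phi_1^2 \Phi_2^2 \Phi_6 & 10080 & 2 & -9 & 0 & -9 \\
\Phi_1^2 \Phi_4^2 & 3780 & 3 & -34 & 51 & 76 \\
\Phi_2^6 & 63 & -5 & -2310 & 2079 & -204 \\
\Phi_2^4 \Phi_4 & 7560 & -3 & 22 & -21 & 4 \\
\Phi_3^3 & 2240 & -2 & -3 & -72 & -15 \\
\Phi_2^2 \Phi_3 \Phi_4 & 60480 & -2 & 1 & 0 & 1 \\
\Phi_2^2 \Phi_4^2 & 11340 & -1 & -2 & 3 & -4 \\
\Phi_3 \Phi_5 & 96768 & -1 & -1 & -1 & 0 \\
\Phi_2^2 \Phi_3 \Phi_6 & 161280 & -1 & 0 & 0 & 0 \\
\Phi_7 & 207360 & 0 & 0 & 0 & 1 \\
\Phi_2^4 \Phi_6 & 10080 & -2 & 3 & 0 & 3 \\
\Phi_2^2 \Phi_8 & 90720 & -1 & 0 & 1 & 0 \\
\Phi_2^2 \Phi_4 \Phi_6 & 60480 & 0 & 1 & 0 & 1 \\
\Phi_2^2 \Phi_{10} & 145152 & 0 & 0 & -1 & 1 \\
\Phi_4 \Phi_8 & 90720 & 1 & 0 & 1 & 0 \\
\Phi_2^2 \Phi_6^2 & 40320 & 1 & -6 & 0 & -6 \\
\Phi_3 \Phi_{12} & 120960 & 0 & -1 & 0 & 1 \\
\Phi_9 & 161280 & 1 & 0 & 0 & 0 \\
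\Phi_3 \Phi_6^2 & 20160 & 2 & 9 & 0 & 9
\end{array}$$
\caption{The rotations in the group of type $E_7$.} \label{char table}
\end{table}

\begin{lemma} \label{three lemma}
We have $N_{(7,7,1,1)}=N_{(7,7,2)}=0$ and $N_{(7,7,7,1)}=1$.
\end{lemma}
\begin{proof}
These partitions have even size, and by \ref{traceless} the corresponding representations have characters $\chi_1$, $\chi_2$ and $\chi_7$ on $\SO_7$. The sums of the last three columns of Table \ref{char table}, weighted by the second column, are $0$, $0$ and $1451520$.
\end{proof}

\subsection{Moments} According to the table, the numbers of elements of $W^+$ whose trace has absolute value $7,5,4,3,2,1$ are $1$, $63$, $672$, $12285$, $151424$, $722883$. So for even $d>0$ the dimension of $(V^{\otimes d})^W$ is
$$M_d=\frac{7^d+63 \cdot 5^d+672 \cdot 4^d+12285 \cdot 3^d+151424 \cdot 2^d+722883}{1451520},$$
which gives
$$M_8=134, \quad M_{10}=1711, \quad \text{and} \quad M_{12}=32825.$$

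On the other hand
\begin{equation} \label{moment sum} M_d=\sum_\lambda u_d(\lambda) N_\lambda, \end{equation}
where $u_d(\lambda)$ is the multiplicity of $[\lambda]$ in $V^{\otimes d}$. This multiplicity is the number of walks of length $d$ from $\emptyset$ to $\lambda$ through admissible partitions, each step of which adds or removes one box (see \cite{Wen}). For admissible $\lambda$ it is positive when $d-|\lambda|$ is even and non-negative, and for $d=|\lambda|$ it is the number $f^\lambda$ of standard tableaux of shape $\lambda$. If admissibility is ignored, the number of walks is
$$\binom{d}{|\lambda|} \, (d-|\lambda|-1)!! \, f^\lambda.$$
An inadmissible partition has at least $8$ boxes in its first two columns. So if $\lambda$ has $j$ boxes in these columns, a walk to $\lambda$ through an inadmissible partition has length at least $8+(8-j)+(|\lambda|-j)$. This exceeds $12$ for each partition in the following array, whose entries are therefore the numbers $u_d(\lambda)$:
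\begin{equation} \label{walks}
\begin{array}{l|rrrrr}
 & \emptyset & (6) & (8) & (10) & (6,4) \\ \hline
d=8 & 105 & 28 & 1 & 0 & 0 \\
d=10 & 945 & 630 & 45 & 1 & 90 \\
d=12 & 10395 & 13860 & 1485 & 66 & 5940
\end{array}
\end{equation}
The degrees of $W$ show that $N_\emptyset=N_{(6)}=N_{(8)}=N_{(10)}=1$.

\begin{lemma} \label{low lemma}
\begin{enumerate}
\item[(a)] If $0<|\mu| \leq 10$, $\mu_1 \leq 7$, and $N_\mu \neq 0$, then $\mu=(6)$ or $\mu=(6,4)$.
\item[(b)] If $N_{(6,4)} \neq 0$, then $N_\nu=0$ for every $\nu$ of size $12$ with $f^\nu>1079$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $105+28+1=M_8$, equation \eqref{moment sum} shows that $\emptyset$, $(6)$ and $(8)$ are the only partitions $\mu$ of size at most $8$ with $N_\mu \neq 0$. Taking $d=10$ now gives
$$\sum_{|\mu|=10, \ \mu \neq (10)} f^\mu N_\mu=1711-945-630-45-1=90.$$
The admissible partitions in this sum with $f^\mu \leq 90$ are
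$$(9,1), \quad (8,2), \quad (8,1,1), \quad (5,5), \quad (7,3), \quad (7,1,1,1), \quad (6,4),$$
for which $f^\mu$ is $9,35,36,42,75,84,90$. None of $90-42$, $90-75$ and $90-84$ is a sum of numbers from this list, even with repetitions. Hence $N_\mu=0$ for $\mu=(5,5)$, $(7,3)$ and $(7,1,1,1)$, which proves (a).

If $N_{(6,4)} \neq 0$, then the five partitions in \eqref{walks} contribute at least $31746$ to $M_{12}$. So the sum of $f^\nu N_\nu$ over the partitions of $12$ is at most $32825-31746=1079$. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{main}} Take $m=4$ and $\lambda=(7,7,7,1)$. By Lemma \ref{three lemma}, $\lambda$ occurs in $\overline{A}^W$. Suppose that it occurs in $(\overline{A}^W_+)^2$. By Lemma \ref{LR lemma} there are non-empty partitions $\mu$ and $\nu$ such that $c^\lambda_{\mu \nu}$, $N_\mu$ and $N_\nu$ are all non-zero. Their sizes are even and add up to $22$, so we may assume that $|\mu| \leq 10$. Since $\mu_1 \leq 7$, Lemma \ref{low lemma} leaves two cases.

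If $\mu=(6)$, then $\nu$ is $(7,7,2)$ or $(7,7,1,1)$ by Pieri's rule. This contradicts Lemma \ref{three lemma}.

If $\mu=(6,4)$, then the skew diagram $\lambda/\mu$ has rows of lengths $7,3,1,1$ and columns of lengths $3,2,2,2,1,1,1$. So $\nu$ lies between $(7,3,1,1)$ and $(7,4,1)$ in dominance order, and is one of $(7,4,1)$, $(7,3,2)$ and $(7,3,1,1)$. By the hook formula $f^\nu$ is $1408$, $1925$ or $2376$. This contradicts part (b) of Lemma \ref{low lemma}.

Therefore $\lambda$ occurs in $Q(\overline{A}^W)$, and by \ref{traceless} it is a generating type. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{main2}: binary forms and the icosahedral groups}

\subsection{Outline} By \ref{traceless} a generating type of size greater than $2$ is admissible. For $n=3$ every admissible partition is a hook, so Lemma \ref{hook lemma} proves the theorem for $H_3$. For $n=4$ the admissible partitions that are not hooks are the $(a,b)$ with $b \geq 2$. So for the rest of this section we take $W$ of type $H_4$ and $m=2$, and we must show that $(a,b)$ is not a generating type if $b \geq 2$ and $a+b>30$. We do this by restricting invariants to a family of isotropic planes, where they become invariants of the binary icosahedral group. For the use of such a restriction in the case of one vector see \cite{Sar}.

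\subsection{Klein's invariants} \label{Klein} Let $E=\CC^2$, let $\Gamma \subseteq \mathrm{SL}(E)$ be the binary icosahedral group, and put
$$K=\CC[E]^\Gamma \quad \text{and} \quad L=\CC[E^2]^\Gamma.$$
By \cite{Kle} there are pairwise coprime square-free forms $g_{12},g_{20},g_{30}$, of the indicated degrees, such that the monomials $g_{12}^i g_{20}^j g_{30}^k$ with $k \leq 1$ are a basis of $K$. Writing $J$ for the Jacobian and $\Hess$ for the Hessian, we have up to non-zero scalars
\begin{gather*}
J(g_{12},g_{20})=g_{30}, \quad J(g_{12},g_{30})=g_{20}^2, \quad J(g_{20},g_{30})=g_{12}^4, \\
\Hess(g_{12})=g_{20}, \quad \Hess(g_{20})=g_{12}^3.
\end{gather*}
Indeed, the left-hand sides are non-zero invariants, and $\dim K_d \leq 1$ for $d<60$.

Write $(y_1,y_2)$ for a point of $E^2$ and put $\delta=\det(y_1,y_2) \in L_2$. The highest weight vectors of weight $(a,b)$ for the action of $\GL(U)=\GL_2$ on $\CC[E^2]$ are the products $\delta^b g(y_1)$ with $g \in \CC[E]_{a-b}$.

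\subsection{Restriction to isotropic planes} We may identify $V$ with $E \otimes E$ in such a way that $W^+$ is the image of $\Gamma \times \Gamma$. Restriction along the map $(e,y_1,y_2) \mapsto (e \otimes y_1,e \otimes y_2)$ kills the inner products, and gives a homomorphism
$$\rho:\overline{A} \to \bigoplus_d \CC[E]_d \otimes \CC[E^2]_d.$$
It is equivariant for $\SO(V) \times \GL(U)$, and it is onto since the target is generated in degree one.

\begin{lemma} \label{restriction lemma}
The map $\rho$ is injective on $\overline{A}^W$. Its image $C=\rho(\overline{A}^W)$ satisfies
$$K_d \otimes \delta L_{d-2} \subseteq C_d \subseteq K_d \otimes L_d \quad \hbox{for all $d$,}$$
and $C_d=K_d \otimes L_d$ for $d<60$.
\end{lemma}
\begin{proof}
On the multiplicity spaces of $S_{(a,b)}(U)$, the map $\rho$ is a surjection
$$[(a,b)] \to \CC[E]_{a+b} \otimes \CC[E]_{a-b}.$$
If $b>0$ this is the projection onto one of two summands that are interchanged by the reflections. So it maps the $W$-invariants of the source bijectively onto the $W^+$-invariants of the target. If $b=0$ it is an isomorphism. In that case the $W^+$-invariants of degree $a<60$ are $W$-invariant, because $W$ has $60$ reflections and so its sign character does not occur in $\CC[V]_a$.
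\end{proof}

\subsection{Two ideals} The next lemma is what allows us to factor elements of $C$.

\begin{lemma} \label{ideal lemma}
We have $\delta L_{d-2} \subseteq L_{12} L_{d-12}$ for $d>22$, and $\delta L_{d-2} \subseteq L_{20} L_{d-20}$ for $d>38$.
\end{lemma}
\begin{proof}
For a $\GL_2$-stable ideal $I$ of $L$, put $I^{(b)}=\{g \in K \ | \ \delta^b g(y_1) \in I \}$. These form an increasing chain of ideals of $K$. Let $\partial$ be differentiation with respect to $y_1$ in the direction $y_2$, which preserves $I$ and kills $\delta$. For forms $g$ and $g'$ in $y_1$ of degrees $p$ and $q$, Euler's identity gives
$$\delta J(g,g')=p\, g\, \partial g'-q\, g'\, \partial g \quad \text{and} \quad \delta^2 \Hess(g)=p(p-1)\, g\, \partial^2 g-(p-1)^2 (\partial g)^2.$$
So if $g \in I^{(0)}$ and $g' \in K$, then $J(g,g') \in I^{(1)}$ and $\Hess(g) \in I^{(2)}$.

First let $I$ be generated by $L_{12}$, which contains $g_{12}(y_1)$ and $\delta^6$. By \ref{Klein},
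$$g_{12},\ g_{30},\ g_{20}^2 \in I^{(1)}, \quad g_{20} \in I^{(2)}, \quad \text{and} \quad 1 \in I^{(6)}.$$
Thus if $b \geq 1$ and $g$ is a monomial with $\delta^b g(y_1) \notin I$, the degree of $\delta^b g(y_1)$ is at most that of $\delta g_{20}(y_1)$, which is $22$.

Next let $I$ be generated by $L_{20}$, which contains $g_{20}(y_1)$, $\delta^4 g_{12}(y_1)$ and $\delta^{10}$. Then
$$g_{20},\ g_{30},\ g_{12}^4 \in I^{(1)}, \quad g_{12}^3 \in I^{(2)}, \quad g_{12} \in I^{(4)}, \quad \text{and} \quad 1 \in I^{(10)}.$$
This time the degree of such a $\delta^b g(y_1)$ is at most that of $\delta g_{12}^3(y_1)$, which is $38$. The lemma follows, since the $\delta^b g(y_1)$ with $b \geq 1$ generate the $\GL_2$-module $\delta L$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}} The sum of the isotypic components of $C_d$ of types $(a,b)$ with $b \geq 2$ is $K_d \otimes \delta^2 L_{d-4}$. So it suffices to prove that $g \otimes \delta^2 L_{d-4} \subseteq C_+^2$ for each basis monomial $g \in K$ of degree $d>30$.

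If $g_{12}$ divides $g$ put $e=12$. Otherwise $g_{20}$ divides $g$ and $d \geq 40$, and we put $e=20$. In both cases $g \in K_e K_{d-e}$, and Lemma \ref{ideal lemma} gives $\delta L_{d-2} \subseteq L_e L_{d-e}$. If $d-e<60$ then by Lemma \ref{restriction lemma}
$$g \otimes \delta^2 L_{d-4} \subseteq (K_e \otimes L_e)(K_{d-e} \otimes L_{d-e})=C_e C_{d-e}.$$
If $d-e \geq 60$ then we may apply Lemma \ref{ideal lemma} in degree $d-2$ and multiply by $\delta$, obtaining
$$g \otimes \delta^2 L_{d-4} \subseteq (K_e \otimes L_e)(K_{d-e} \otimes \delta L_{d-e-2}) \subseteq C_e C_{d-e}.$$
This proves Theorem \ref{main2}.

\section{Two constructions in type $D$: exterior algebras and formal hypersurfaces}

\subsection{Outline} In this section $W$ is of type $D_n$ with $n \geq 4$. We first reduce to the invariants that change sign under the group of type $B_n$, and produce generators of large degree among them by transposing partitions. We then identify the dual of the space of these generators with a space of invariants of formal hypersurfaces. This gives the upper bounds, as well as a second construction that works for a fixed number of vectors.

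\subsection{The odd part of the invariant ring} \label{odd part} Write $\Sym(U)=\CC[x_1,\dots,x_m]=R \oplus M$, where $R$ consists of the even polynomials and $M$ of the odd ones. The standard coordinates on $V$ identify $A$ with $\Sym(U)^{\otimes n}$. Taking invariants first for the even sign changes and then for the symmetric group gives
$$A^W=B \oplus T \quad \text{where} \quad B=(R^{\otimes n})^{S_n} \quad \text{and} \quad T=(M^{\otimes n})^{S_n} \cong \Sym^n(M).$$
Here $B$ is the ring of vector invariants of type $B_n$, and $T^2 \subseteq B$. Therefore
$$Q(A^W)=Q_0 \oplus Q_1 \quad \text{with} \quad Q_0=B_+/(B_+^2+T^2) \quad \text{and} \quad Q_1=T/B_+T.$$

The ring $B$ is generated by the power sums
$$p(r)=\sum_{i=1}^n 1^{\otimes (i-1)} \otimes r \otimes 1^{\otimes (n-i)}$$
with $r \in R_+$ of degree at most $2n$ (see Theorem 2.5 of \cite{Dom}). The power sum $p(x_1^{2n})$ is an invariant of one vector of degree greater than $h$, so it is zero in $Q_0$. By $\GL(U)$-equivariance the same holds for all power sums of degree $2n$. Thus $Q_0$ vanishes in degrees greater than $2n-2$, and $\beta(D_n,m)$ is the larger of $2n-2$ and the top degree of $Q_1$.

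\subsection{Transposition} \label{transposition} For odd $j$, transposing all partitions turns the functor $\Sym^k \circ \Sym^j$ into $\Lambda^k \circ \Lambda^j$ (see \cite{Mac}, I.8, Example 1). Transposition also respects direct sums and tensor products. Hence for any set $\Sigma$ of odd positive integers, $S_\lambda$ is a summand of $\Sym^k(\bigoplus_{j \in \Sigma} \Sym^j)$ if and only if $S_{\lambda'}$ is a summand of $\Lambda^k(\bigoplus_{j \in \Sigma} \Lambda^j)$.

Now $S_{\lambda'}(\CC^w)$ is non-zero exactly when $\lambda_1 \leq w$, and $\Lambda^j \CC^w$ has a basis indexed by the $j$-element subsets of $\{1,\dots,w\}$. Evaluating on $\CC^w$ we obtain:

\begin{lemma} \label{subset lemma}
The sizes of the partitions $\lambda$ with $\lambda_1 \leq w$ for which $S_\lambda$ is a summand of $\Sym^k(\bigoplus_{j \in \Sigma} \Sym^j)$ are precisely the numbers $|X_1|+\cdots+|X_k|$, where $X_1,\dots,X_k$ are distinct subsets of $\{1,\dots,w\}$ with cardinalities in $\Sigma$.
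\end{lemma}

For $n \leq 2^{w-1}$ let $s(n,w)$ be the least possible sum of the cardinalities of $n$ distinct subsets of $\{1,\dots,w\}$ of odd cardinality.

\begin{lemma} \label{lower lemma}
If $n \leq 2^{w-1}$ then $D_n$ has a generating type of size $s(n,w)$.
\end{lemma}
\begin{proof}
Take $m=n$. Every summand of $\Sym^n(\bigoplus_{j \ \mathrm{odd}} \Sym^j)$ has at most $n$ rows, and so occurs in $T$. Among the partitions $\lambda$ with $\lambda_1 \leq w$ that occur in $T$, choose one of least size. This size is $s(n,w)$ by Lemma \ref{subset lemma}. No partition properly contained in $\lambda$ occurs in $T$, so by Lemma \ref{LR lemma} the partition $\lambda$ does not occur in $B_+T$. Hence it occurs in $Q_1$.
\end{proof}

For example take $w=4$, so that the odd part of the exterior algebra is the $8$-dimensional space $\CC^4 \oplus \Lambda^3 \CC^4$. Its eighth exterior power is $\det^4$. The part of least degree of its seventh exterior power is $(\Lambda^3 \CC^4)^* \otimes \det^4=S_{(4,3,3,3)}(\CC^4)$. Transposing, we find that $(4,4,4,4)$ is a generating type for $D_8$ and that $(4,4,4,1)$ is one for $D_7$.

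\subsection{Formal hypersurfaces} Let $f=\sum f_\alpha x^\alpha$ be a general odd formal power series in $x_1,\dots,x_m$. A \emph{hypersurface invariant} is a polynomial $P$ in the coefficients $f_\alpha$ such that
$$P(uf)=P(f) \quad \hbox{for all even power series $u$ with $u(0)=1$.}$$
We say that $P$ has \emph{weight} $(\lambda_1,\dots,\lambda_m)$ if replacing $f$ by $f(t_1x_1,\dots,t_mx_m)$ multiplies it by $t_1^{\lambda_1} \cdots t_m^{\lambda_m}$, and \emph{total weight} $d$ if replacing $f$ by $f(tx)$ multiplies it by $t^d$.

\begin{lemma} \label{dual lemma}
The dual of the degree $d$ part of $Q_1$ is $\GL(U)$-isomorphic to the space of hypersurface invariants that are homogeneous of degree $n$ and of total weight $d$.
\end{lemma}
\begin{proof}
The space $T$ is spanned by the tensors $f^{\otimes n}$ with $f \in M$. The pairing $\langle P,f^{\otimes n} \rangle=P(f)$ identifies its graded dual with the space of homogeneous polynomials of degree $n$ in the $f_\alpha$. We have
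$$\langle P,p(r) f^{\otimes n} \rangle=\frac{d}{d \epsilon} P(f+\epsilon r f) \Big|_{\epsilon=0}.$$
Since the $p(r)$ generate $B$, the polynomial $P$ annihilates $B_+T$ if and only if this derivative vanishes for all $f$ and all $r \in R_+$. This says that $P(e^r f)=P(f)$ for all $f$ and $r$. As $P$ involves finitely many coefficients, it is equivalent to $P$ being a hypersurface invariant.
\end{proof}

Let $c_i$ be the coefficient of $x_i$ in $f$. If $c_1 \neq 0$, the Weierstrass preparation theorem gives a unique factorization
\begin{equation} \label{Weierstrass} f=u \cdot c_1 \cdot (x_1-\phi(x_2,\dots,x_m)) \quad \text{with} \quad u(0)=1 \ \text{ and } \ \phi(0)=0. \end{equation}
By uniqueness $u$ is even and $\phi$ is odd. The coefficients of $\phi$ belong to $\CC[f_\alpha][c_1^{-1}]$, are homogeneous of degree $0$, and are unchanged when $f$ is multiplied by an even unit.

\subsection{The Aronhold invariant} \label{Aronhold} Lemma \ref{dual lemma} gives an independent check of the example for $D_8$. Take $m=4$, and let $f_1$ and $f_3$ be the linear and cubic parts of $f$. The Aronhold invariant is the invariant of degree $4$ of a ternary cubic. Its value on the section of $f_3$ by the plane $f_1=0$ is a classical contravariant of the quaternary cubic, of degree $4$ in $f_3$ and of degree $4$ in $f_1$. Multiplying $f$ by $u$ fixes $f_1$ and changes $f_3$ by a multiple of $f_1$, so this contravariant is a hypersurface invariant. It has degree $8$ and total weight $4 \cdot 3+4=16$, whereas the Coxeter number of $D_8$ is $14$.

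\subsection{Upper bounds} The factorization \eqref{Weierstrass} restricts the partitions that can occur in $Q_1$.

\begin{lemma} \label{upper lemma}
Suppose that $\lambda$ occurs in $Q_1$, and put $a=\lambda_1$. Then $a \leq n$, and
$$|\lambda|=a+|X_1|+\cdots+|X_{n-a}|$$
for some distinct subsets $X_1,\dots,X_{n-a}$ of $\{1,\dots,a\}$, each of odd cardinality at least $3$.
\end{lemma}
\begin{proof}
Take a non-zero linear form on $S_\lambda(U)$ that vanishes on all weight spaces but the highest. By Lemma \ref{dual lemma} it gives a hypersurface invariant $P \neq 0$ of degree $n$ and weight $\lambda$. The substitutions $x_i \mapsto x_i+\epsilon x_j$ with $i<j$ change a weight vector by terms of lower weight, so they fix $P$.

By \eqref{Weierstrass}, multiplication by a unit and substitutions of this kind bring any $f$ with $c_1 \neq 0$ to the form $c_1x_1+\eta$, where $\eta$ is an odd series in $x_2,\dots,x_m$ with no linear term. So $P$ is not identically zero on series of this form. Since its weight in $x_1$ is $a$,
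$$P(c_1x_1+\eta)=c_1^a P'(\eta)$$
for a non-zero homogeneous polynomial $P'$ of degree $n-a$. In particular $a \leq n$.

The polynomial $P'$ has weight $\mu=(\lambda_2,\dots,\lambda_m)$ and is fixed by the substitutions above with $2 \leq i<j$. Therefore $S_\mu$ is a summand of $\Sym^{n-a}(\Sym^3 \oplus \Sym^5 \oplus \cdots)$. Since $\mu_1 \leq a$, Lemma \ref{subset lemma} with $w=a$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main3}} In Lemma \ref{upper lemma}, if $a=n$ then $|\lambda|=n$. If $a<n$ then $a \geq 3$, and the lemma gives the following upper bounds for $|\lambda|$. A blank means that the case does not arise.
$$\begin{array}{l|ccccc}
 & a=3 & a=4 & a=5 & a=6 & a=7 \\ \hline
n=4 & 6 & & & & \\
n=5 & & 7 & & & \\
n=6 & & 10 & 10 & & \\
n=7 & & 13 & 13 & 11 & \\
n=8 & & 16 & 16 & 16 & 14
\end{array}$$
By \ref{odd part} this proves that $\beta(D_n)=2n-2$ for $n \leq 6$. Together with the generating types $(4,4,4,1)$ and $(4,4,4,4)$ found in \ref{transposition}, it also proves (b).

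Now let $n \geq 7$, and define $w$ by $2^{w-2}<n \leq 2^{w-1}$. Then $2w \leq n+1$: this is clear if $w=4$, and if $w \geq 5$ then $n \geq 2^{w-2}+1 \geq 2w-1$. Only $w$ subsets of $\{1,\dots,w\}$ have cardinality one, so by Lemma \ref{lower lemma}
$$\beta(D_n) \geq s(n,w) \geq w+3(n-w) \geq 2n-1.$$
This finishes (a).

Finally, for fixed $\epsilon>0$ the number of subsets of $\{1,\dots,w\}$ with fewer than $(\frac12-\epsilon)w$ elements is $o(2^w)$, and hence $o(n)$. Thus $s(n,w) \geq (n-o(n))(\frac12-\epsilon) w$. Since $w \geq \log_2 n$, this proves (c).

\subsection{Gluing two charts} Fix $m \geq 2$ and put $z=(x_3,\dots,x_m)$. We will construct hypersurface invariants by comparing the solution $x_1=\phi(x_2,z)$ of the equation $f=0$, defined when $c_1 \neq 0$, with the solution $x_2=\psi(x_1,z)$, defined when $c_2 \neq 0$. With $\tau=-c_2/c_1$ we have
$$\phi=\tau x_2+\sum \phi_{j,\gamma}\, x_2^j z^\gamma \quad \text{and} \quad \psi=\tau^{-1} x_1+\sum \psi_{j,\gamma}\, x_1^j z^\gamma,$$
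where both sums run over the pairs $(j,\gamma) \in \ZZ_{\geq 0} \times \ZZ_{\geq 0}^{m-2}$ other than $(1,0)$ with $j+|\gamma|$ odd. The functions $c_1$, $\tau$ and $\phi_{j,\gamma}$ are algebraically independent, since $c_1$ and $\phi$ may be chosen freely in \eqref{Weierstrass}.

Scaling $(x_1,x_2)$ and $z$ separately defines a bigrading in which $\tau$ has bidegree $(0,0)$, while $\phi_{j,\gamma}$ and $\psi_{j,\gamma}$ have bidegree $(j-1,|\gamma|)$. Solving the identity $\phi(\psi(x_1,z),z)=x_1$ for $\psi$ gives
\begin{equation} \label{inversion} \psi_{j,\gamma}=-\tau^{-j-1} \phi_{j,\gamma}+\cdots, \end{equation}
where the omitted terms are multiples, by elements of $\CC[\tau^{\pm 1}]$, of monomials in the $\phi$'s with the same bidegree and at least two factors.

Let $\mathcal{E}(b,e)$ be the set of exponent vectors $I$ of the monomials $\phi^I$ of bidegree $(b,e)$. It is finite: such a monomial has at most $e$ factors with $\gamma \neq 0$, each contributing at least $-1$ to $b$, and every other factor contributes at least $2$. Write $k(I)$ for the number of factors of $\phi^I$. When $\mathcal{E}(b,e)$ is non-empty, let $k(b,e)$ be the average of $k(I)$ over it.

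\begin{lemma} \label{gluing lemma}
If $\mathcal{E}(b,e)$ is non-empty and $b+2k(b,e) \leq n$, then $Q_1$ is non-zero in degree $n+b+e$.
\end{lemma}
\begin{proof}
Let $F_1$ be the $\CC[\tau]$-span of the functions $c_1^n \phi^I$, and let $F_2$ be the $\CC[\tau^{-1}]$-span of the functions $c_2^n \psi^I$, for $I \in \mathcal{E}(b,e)$. The sum of $j+1$ over the factors of $\phi^I$ is $b+2k(I)$. So \eqref{inversion} gives
$$c_2^n \psi^I=\pm \tau^{n-b-2k(I)} c_1^n \phi^I+\cdots,$$
where the omitted terms are $\CC[\tau^{\pm 1}]$-multiples of the $c_1^n \phi^{I'}$ with $I' \in \mathcal{E}(b,e)$ and $k(I')>k(I)$.

Thus $F_1$ and $F_2$ glue to a vector bundle on $\PP^1$, which has a filtration with quotients $\OO(n-b-2k(I))$ and whose space of global sections is $F_1 \cap F_2$. By the Riemann-Roch theorem
$$\dim(F_1 \cap F_2) \geq \sum_{I \in \mathcal{E}(b,e)} (n-b-2k(I)+1)>0.$$
An element of $F_1 \cap F_2$ belongs to $\CC[f_\alpha][c_1^{-1}] \cap \CC[f_\alpha][c_2^{-1}]=\CC[f_\alpha]$. Like every element of $F_1$, it is unchanged by $f \mapsto uf$, is homogeneous of degree $n$, and has total weight $n+b+e$. Now apply Lemma \ref{dual lemma}.
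\end{proof}

\subsection{Random monomials} It remains to find bidegrees in which a typical monomial has few factors. We use the device, familiar from the theory of random partitions, of choosing the exponents independently.

\begin{lemma} \label{random lemma}
Fix $\theta>1$. There are a constant $C>0$ and, for all small $t>0$, bidegrees $(b_t,e_t)$ with $\mathcal{E}(b_t,e_t)$ non-empty, such that as $t \to 0$
$$t^m b_t \to C, \quad t^m e_t \to (m-2)C/\theta, \quad \text{and} \quad t^m k(b_t,e_t) \to 0.$$
\end{lemma}
\begin{proof}
For each index $(j,\gamma)$ put $\omega=j-1+\theta |\gamma|$. Since $\theta>1$ and $(1,0)$ is excluded, there is a constant $\kappa>0$ with $\omega \geq \kappa(j+|\gamma|)$ for all indices. Choose the exponents of the $\phi_{j,\gamma}$ independently, the exponent being $r$ with probability $(1-q)q^r$, where $q=\exp(-t \omega)$. This exponent has mean $q/(1-q)$ and variance $q/(1-q)^2$. The sum of all the $q$'s is finite, so almost surely we obtain a monomial.

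Let $(b,e)$ be its bidegree and $k$ its number of factors. The probability of a given monomial is proportional to $\exp(-t(b+\theta e))$. So conditionally on $(b,e)$ the distribution is uniform on $\mathcal{E}(b,e)$, and the conditional mean of $k$ is $k(b,e)$.

There are $O(s^{m-2})$ indices with $j+|\gamma|=s$. Summing over $s \geq 1$ gives
$$\mathbf{E}(k)=O\Big(\sum_s \frac{s^{m-2}}{\exp(\kappa t s)-1}\Big)=O(t^{1-m} \log(1/t))$$
and
$$\mathrm{Var}(b)+\mathrm{Var}(e)=O\Big(\sum_s \frac{s^m \exp(\kappa t s)}{(\exp(\kappa t s)-1)^2}\Big)=O(t^{-m-1}).$$
The quantity $t^m \mathbf{E}(b)$ is a Riemann sum of mesh $t$, whose terms are dominated by a bounded function of exponential decay. It converges to
$$C=\frac12 \int_{(0,\infty)^{m-1}} \frac{\xi_1 \, d\xi}{\exp(\xi_1+\theta \xi_2+\cdots+\theta \xi_{m-1})-1},$$
the factor $\frac12$ coming from the parity condition. Likewise $t^m \mathbf{E}(e)$ converges to the same expression with numerator $\xi_2+\cdots+\xi_{m-1}$. By symmetry in $\xi_1,\theta \xi_2,\dots,\theta \xi_{m-1}$, this limit is $(m-2)C/\theta$.

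Since $m \geq 2$, the standard deviations of $b$ and $e$ are $o(t^{-m})$. By Chebyshev's inequality there is a set of bidegrees, of probability at least $\frac12$, on which $b$ and $e$ are within $o(t^{-m})$ of their means. Some bidegree of positive probability in this set has $k(b,e) \leq 2 \mathbf{E}(k)$, and we take it for $(b_t,e_t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main4}} A partition occurring in $Q_1$ has at most $m$ rows, each of length at most $n$ by Lemma \ref{upper lemma}. Together with \ref{odd part} this gives $\beta(D_n,m) \leq mn$.

For the lower bound fix $\theta>1$ and $0<\epsilon<1$, and for large $n$ define $t$ by $Ct^{-m}=(1-\epsilon)n$. By Lemma \ref{random lemma} we have $b_t+2k(b_t,e_t)=(1-\epsilon+o(1))n$, so Lemma \ref{gluing lemma} applies once $n$ is large enough. It gives $\beta(D_n,m) \geq n+b_t+e_t$, and therefore
$$\liminf_{n \to \infty} \frac{\beta(D_n,m)}{n} \geq 1+(1-\epsilon)\Big(1+\frac{m-2}{\theta}\Big).$$
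The right-hand side tends to $m$ as $\epsilon \to 0$ and $\theta \to 1$. This proves Theorem \ref{main4}.

\end{document}
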